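\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\MCP}{\mathrm{MCP}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{\large DISTORTION COEFFICIENTS AND CURVATURE EXPONENTS\\ OF THE $\alpha$-GRUSHIN SPACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp lower bounds for the distortion coefficients of the structure on $\R^n\times\R^m$ generated by $\partial_{x_i}$ and $|x|^\alpha\partial_{y_j}$. For $n\geqslant2$, a single formula gives the optimal measure contraction property for every $m\geqslant1$ and every $\alpha>0$. For $n=1$, a measure contraction property holds exactly when $\alpha\geqslant1/2$. The same formula then applies, except for the plane in a short range of $\alpha$ starting at $1/2$.
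\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C17, 53C23, 49Q22

\tableofcontents

\section{Introduction}

The operators $\Delta_x+|x|^{2\alpha}\Delta_y$ go back to Baouendi \cite{Bao67} and Grushin \cite{Gru70}. The geometry behind them is the \emph{$\alpha$-Grushin space} $\G^{n,m}_\alpha$, where $n,m\geqslant1$ and $\alpha>0$. This is $\R^n\times\R^m$ with the Lebesgue measure and the Carnot--Carath\'eodory distance of the vector fields
\[
X_i=\partial_{x_i}\quad(1\leqslant i\leqslant n),\qquad Y_j=|x|^\alpha\partial_{y_j}\quad(1\leqslant j\leqslant m).
\]

The measure contraction property $\MCP(K,N)$ of Ohta and Sturm \cite{Oht07,Stu06} is a synthetic Ricci curvature bound that sub-Riemannian spaces may satisfy, as Juillet showed for the Heisenberg group \cite{Jui09}. It can fail in higher step \cite{BoR25}, and even for ideal structures of step two \cite{RZ26}. The least $N$ for which $\MCP(0,N)$ holds is the \emph{curvature exponent}.

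Barilari and Rizzi \cite{BR19} proved that $\G_1^{1,1}$ has curvature exponent $5$. Borza \cite{Bor22} computed the distortion coefficients of $\G_\alpha^{1,1}$ for $\alpha\geqslant1$. He conjectured, in an equivalent form, that the exponent is $1+M_\alpha$, where
\begin{equation}\label{eq:M}
M_\alpha:=\max_{\sigma\geqslant0}\frac{(2\alpha+1)(1+\sigma)}{1+\sigma^{2\alpha+1}}.
\end{equation}
For example, $M_{1/2}=1+\sqrt2$ and $M_1=4$. Albert and Borza \cite{AB26} recently proved this conjecture, and showed that $\G^{n,m}_1$ has exponent $n+4m$. In both of these families the geodesics are given by ordinary or generalised trigonometric functions. When $n\geqslant2$ and $\alpha\neq1$ they solve an anharmonic central force problem instead. Albert \cite{Alb26} found their cut times for $(n,m)=(2,1)$ and $\alpha>1$.

Here we treat all $n$, $m$ and $\alpha>0$. Our first result compares the distortion coefficients $\beta_t$ with an elementary quantity. We write $\mathrm{Cut}(q_0)$ for the cut locus of $q_0$.

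\begin{theorem}[Distortion coefficients of the $\alpha$-Grushin spaces]\label{thm:dist}
Let $n\geqslant2$, $m\geqslant1$ and $\alpha>0$. Let $\gamma=(x,y):[0,1]\to\G_\alpha^{n,m}$ be the minimising geodesic from $q_0$ to $q\notin\mathrm{Cut}(q_0)$, and assume that $x(0)$ and $x(1)$ are linearly independent. For all $t\in[0,1]$,
\[
\beta_t(q_0,q)\ \geqslant\ t^n\left(\frac{\int_0^t|x(s)|^{2\alpha}\,\dd s}{\int_0^1|x(s)|^{2\alpha}\,\dd s}\right)^{m}\ \geqslant\ t^{\,n+mM_\alpha}.
\]
The first inequality is an equality when $y$ is constant.
\end{theorem}

Together with a separate study of $n=1$, this gives the main result.

\begin{theorem}[Curvature exponent of the $\alpha$-Grushin spaces]\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $n\geqslant2$, $m\geqslant1$ and $\alpha>0$;
\item[\rm(ii)] $n=1$, $m\geqslant2$ and $\alpha\geqslant1/2$;
\item[\rm(iii)] $n=m=1$ and $\alpha\geqslant0.535$.
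\end{enumerate}
Then $\G_\alpha^{n,m}$ satisfies $\MCP(K,N)$ if and only if $K\leqslant0$ and $N\geqslant n+mM_\alpha$.
\end{theorem}

The two theorems of \cite{AB26} are special cases, and we do not use them. The formula does not extend to all the remaining parameters.

\begin{theorem}[The remaining cases]\label{thm:rest}\leavevmode
\begin{enumerate}
\item[\rm(i)] If $0<\alpha<1/2$, then $\G_\alpha^{1,m}$ satisfies $\MCP(K,N)$ for no $K\in\R$ and $N<\infty$.
\item[\rm(ii)] If $\alpha\geqslant1/2$, then $\G_\alpha^{1,1}$ satisfies $\MCP(K,N)$ if and only if $K\leqslant0$ and $N\geqslant1+R_\alpha$. Here $R_\alpha<\infty$ is the supremum of the function of two variables in \eqref{eq:R}.
\item[\rm(iii)] The curvature exponent of $\G_{1/2}^{1,1}$ is $7/2$, whereas $1+M_{1/2}=2+\sqrt2$. Moreover, $R_\alpha>M_\alpha$ for all $\alpha\geqslant1/2$ close enough to $1/2$.
\end{enumerate}
\end{theorem}

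The curvature exponent is thus determined for every $(n,m,\alpha)$. For the plane with $1/2<\alpha<0.535$ we obtain it only as an explicit supremum, and we do not claim that $0.535$ is the exact threshold in Theorem~\ref{thm:main}.

The proof of Theorem~\ref{thm:dist}, in Section~\ref{sec:high}, needs neither formulas for the geodesics nor their cut times. It starts from the Riccati equation for the Hessian of the squared distance, a classical tool of comparison geometry (see \cite{AL14} for its sub-Riemannian use). The new observation is a dichotomy: after subtracting the Euclidean value, the Hessian in $x$ has either non-positive trace or exactly one positive eigenvalue. This reduces the matrix equation to a sharp scalar inequality. For $n=1$, in Section~\ref{sec:one}, we start from the Jacobian computed in \cite{Bor22}.

Throughout, we write
\[
V(x):=|x|^{2\alpha},\qquad p:=2\alpha-1,\qquad\nu:=2\alpha+1,\qquad M:=M_\alpha.
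\]

\section{Preliminaries}

\subsection{The measure contraction property}\label{sec:mcp}

Let $(X,\dd,\mathfrak m)$ be a proper geodesic metric measure space. Geodesics always have constant speed. Let $Z_t(A,B)$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to X$ is a minimising geodesic from $A$ to $B$. The distortion coefficients are
\[
\beta_t(q_0,q):=\limsup_{r\to0^+}\frac{\mathfrak m(Z_t(q_0,B_r(q)))}{\mathfrak m(B_r(q))}.
\]
We use the following standard facts about $\MCP(K,N)$, for $1<N<\infty$; see \cite{Oht07,Riz16}. If each point is joined to almost every point by a unique minimising geodesic, then $\MCP(0,N)$ is equivalent to
\begin{equation}\label{eq:mcp}
\mathfrak m(Z_t(q_0,B))\geqslant t^N\mathfrak m(B)\qquad\text{for all $q_0\in X$, Borel sets $B$ and $t\in(0,1)$.}
\end{equation}
The condition $\MCP(K,N)$ weakens as $K$ decreases, and it forces $X$ to be bounded if $K>0$. It becomes $\MCP(K/c^2,N)$ when the distance is multiplied by $c$ and the measure by any positive constant.

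The dilation $(x,y)\mapsto(cx,c^{1+\alpha}y)$ multiplies the distance of $\G_\alpha^{n,m}$ by $c$ and the measure by a constant. Hence $\G_\alpha^{n,m}$ satisfies $\MCP(K,N)$ if and only if $K\leqslant0$ and it satisfies $\MCP(0,N)$.

\subsection{Generalised trigonometric functions}

Let $\pi_\alpha:=2\int_0^1(1-r^{2\alpha})^{-1/2}\dd r$. On $[0,\pi_\alpha/2]$, the function $\sin_\alpha$ is the inverse of $x\mapsto\int_0^x(1-r^{2\alpha})^{-1/2}\dd r$. It is extended to $\R$ as an odd function with $\sin_\alpha(\pi_\alpha-\theta)=\sin_\alpha(\theta)$. We abbreviate $\sn:=\sin_\alpha$ and $\cs:=\cos_\alpha=\sn'$. The function $\sn$ is $\mathcal C^1$, smooth away from its zeros, and strictly concave on $[0,\pi_\alpha]$. Away from those zeros,
\begin{equation}\label{eq:trig}
\cs^2+|\sn|^{2\alpha}=1,\qquad\cs'=-\alpha|\sn|^{2\alpha-2}\sn,\qquad(\sn\cs)'=1-(1+\alpha)|\sn|^{2\alpha}.
\end{equation}
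If $\alpha\geqslant1/2$, then $\pi_\alpha\leqslant\pi_{1/2}=4$. For $0\leqslant a<\pi_\alpha/2$ we put
\begin{equation}\label{eq:tau}
\tau(a):=\frac{\sn(a)}{\cs(a)}-a=\alpha\int_0^a\frac{\sn^{2\alpha}}{\cs^2}\,\dd\theta\geqslant0.
\end{equation}

\subsection{The constant \texorpdfstring{$M_\alpha$}{M}}

The derivative of the quotient in \eqref{eq:M} has the sign of $1-\sigma^{2\alpha}(\nu+2\alpha\sigma)$. So there is a unique maximiser $\sigma_\alpha\in(0,1)$, and
\begin{equation}\label{eq:Mid}
M=\sigma_\alpha^{-2\alpha}=\nu+2\alpha\sigma_\alpha>\nu.
\end{equation}
The root $m_\alpha$ in the conjecture of \cite{Bor22} is $-1-1/\sigma_\alpha$. We have
\begin{equation}\label{eq:avg}
\int_\theta^1\min(|r|,1)^{2\alpha}\,\dd r\geqslant\frac{1-\theta}{M}\qquad\text{for all }\theta\leqslant1.
\end{equation}
This is \eqref{eq:M} for $\theta\in[-1,0]$, and the other cases follow from $M>\nu>1$. Finally,
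\begin{equation}\label{eq:Mnum}
\sqrt2-1\leqslant\sigma_\alpha\leqslant\frac12\quad\text{and}\quad M\geqslant\frac{1+\sqrt2}{2}\,\nu\qquad\text{if }\frac12\leqslant\alpha\leqslant1.
\end{equation}
For the bounds on $\sigma_\alpha$, note that $\alpha\mapsto\log\bigl(\sigma^{2\alpha}(1+2\alpha+2\alpha\sigma)\bigr)$ is concave and vanishes at $0$. It also vanishes at $1/2$ when $\sigma=\sqrt2-1$, and at $1$ when $\sigma=1/2$. For the bound on $M$, take $\sigma=\sqrt2-1$ in \eqref{eq:M} and use $\sigma^\nu\leqslant\sigma^2$.

\section{Geometry of the \texorpdfstring{$\alpha$}{alpha}-Grushin spaces}

\subsection{Geodesics}\label{sec:geo}

An absolutely continuous curve $(x,y)$ is horizontal if $\dot x=f$ and $\dot y=|x|^\alpha h$ with $(f,h)\in L^2$. Its length is the least possible value of $\int|(f,h)|$. The resulting distance $\dd$ induces the Euclidean topology, as one sees by concatenating segments on which $x$ or $y$ is constant. Its balls are bounded in the Euclidean sense, so $\G_\alpha^{n,m}$ is proper and geodesic. Outside $\Sigma:=\{x=0\}$ it is a smooth Riemannian manifold with metric $|\dd x|^2+|\dd y|^2/V$.

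Minimising the energy over $h$ by the Cauchy--Schwarz inequality gives, for $q_0=(x_0,y_0)$, $q=(x,y)$ and $t>0$,
\begin{equation}\label{eq:var}
\frac{\dd(q_0,q)^2}{2t}=\inf\left\{\frac12\int_0^t|\dot\xi|^2\dd s+\frac{|y-y_0|^2}{2\int_0^tV(\xi)\,\dd s}\ :\ \xi\in H^1,\ \xi(0)=x_0,\ \xi(t)=x\right\},
\end{equation}
with $0/0=0$. As in \cite{Alb26}, we use this in place of the maximum principle, since the vector fields need not be differentiable.

\begin{lemma}\label{lem:geo}
Let $(x,y)$ be a minimising geodesic of speed $\kappa>0$. Then $x$ is $\mathcal C^1$ and has isolated zeros. There is $v\in\R^m$ such that, with $u:=\dot x$,
\begin{equation}\label{eq:geo}
\dot y=vV(x),\qquad|u|^2+|v|^2V(x)=\kappa^2,\qquad\dot u=-\alpha|v|^2|x|^{2\alpha-2}x\quad\text{where }x\neq0.
\end{equation}
\end{lemma}

\begin{proof}
The first equation is the equality case of Cauchy--Schwarz. The second, at first valid almost everywhere, expresses constant speed. The third is the Riemannian geodesic equation.

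Suppose that $x(t_1)=0$. On each component of $\{x\neq0\}$ the angular momentum $x\wedge u$ is constant. It vanishes because $|x\wedge u|\leqslant\kappa|x|$, so the motion is radial. Near $t_1$ we have $|u|\geqslant\kappa/2$, so $x$ neither vanishes on an interval nor has a turning point there. Thus $t_1$ is an isolated zero, and $x$ has one-sided derivatives of norm $\kappa$ at $t_1$. If they differ, replace $x$ by its chord on $[t_1-\varepsilon,t_1+\varepsilon]$. The first term in \eqref{eq:var} drops by at least a fixed positive multiple of $\varepsilon$, while the second changes by $O(\varepsilon^{1+2\alpha})$. This contradicts minimality.
\end{proof}

From now on, a \emph{geodesic} is any curve with the properties listed in the lemma. If $v=0$, it is a straight line and minimises for all time. If $x\wedge u\neq0$, it never meets $\Sigma$. In the remaining case, $x$ stays on a line through the origin, and its coordinate on that line is
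\begin{equation}\label{eq:sin}
x(t)=A\,\sn(\omega t+\phi),\qquad A=(\kappa/|v|)^{1/\alpha},\quad\omega=\kappa/A,
\end{equation}
as in \cite{CL12,Bor22}. In every case the geodesic extends to $\R$ and is determined by $(x,y,u,v)$ at any one time.

Hence geodesics do not branch. By concatenation, if two minimisers from $q_0$ meet at time $t>0$ and one of them minimises beyond $t$, they coincide. Moreover, $\dd(q_0,\cdot)$ is locally Lipschitz outside $\Sigma$, and at a point of differentiability its gradient determines the final velocity of any minimiser. So almost every point is joined to $q_0$ by a unique minimiser, and $\MCP(0,N)$ is equivalent to \eqref{eq:mcp}.

Along a geodesic we write
\[
I(t):=\int_0^tV(x(s))\,\dd s,\qquad\rho(t):=\frac{t\,\dot I(t)}{I(t)}.
\]

\begin{proposition}\label{prop:rho}
For all $n,m\geqslant1$ and $\alpha>0$, every geodesic satisfies $\rho(t)\leqslant M$ for all $t>0$.
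\end{proposition}

\begin{proof}
The function $r:=|x|^2$ satisfies $\dot r^2=4\Pi(r)$ and $\ddot r=2\Pi'(r)$, where
\[
\Pi(r):=\kappa^2r-|v|^2r^{1+\alpha}-|x\wedge u|^2
\]
is concave and $\Pi(0)\leqslant0$. We may assume that $r$ is not constant. It then moves in the interval $\{\Pi\geqslant0\}$ and changes direction only at the endpoints. Let $r_-$ be the left endpoint and put $z:=\sqrt{r-r_-}$. Almost everywhere,
\[
|\dot z|=h(z):=\sqrt{\Pi(r)/(r-r_-)},
\]
and $h$ is non-increasing by concavity. If $z_1:=z(t)=0$, then $V(x(t))$ is the minimum of $V$ along the geodesic, so $\rho(t)\leqslant1$. Otherwise,
\[
\frac{V(x(s))}{V(x(t))}-\frac1M\geqslant F(s):=\min\left(\frac{z(s)}{z_1},1\right)^{2\alpha}-\frac1M,
\]
and it suffices to show that $\int_0^tF\geqslant0$. By \eqref{eq:Mid}, $F$ has the sign of $z-\sigma_\alpha z_1$. Therefore
\[
h(\sigma_\alpha z_1)\int_0^tF\,\dd s\geqslant\int_0^tF|\dot z|\,\dd s,\qquad\text{with }h(\sigma_\alpha z_1)>0.
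\]
The times where $z\geqslant z_1$ contribute non-negatively to the right-hand side. Follow $z$ backwards from time $t$. Each excursion below $z_1$ starts at $z_1$ and can turn only at $0$. Whether it is complete or is interrupted at time $0$, it contributes
\[
z_1\int_\theta^1\left(|\lambda|^{2\alpha}-\frac1M\right)\dd\lambda
\]
for some $\theta\in[-1,1]$. This is non-negative by \eqref{eq:avg}.
\end{proof}

\subsection{Cut time when \texorpdfstring{$n=1$}{n=1}}

The next statement is due to Borza \cite{Bor22} for the plane with $\alpha\geqslant1$. We need it for all $\alpha>0$.

\begin{lemma}\label{lem:cut}
Let $n=1$ and $v\neq0$. The geodesic \eqref{eq:sin} minimises on $[0,t]$ if and only if $\omega t\leqslant\pi_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:trig}, at time $\pi_\alpha/\omega$ the geodesic has length $A\pi_\alpha$ and reaches
\[
q=\left(-x_0,\ y_0+\frac{A^{\alpha+1}\pi_\alpha}{\alpha+1}\frac{v}{|v|}\right).
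\]
Changing the sign of $u(0)$ changes neither the length nor $q$. If $u(0)\neq0$, non-branching shows that the geodesic minimises no further. If $u(0)=0$, apply this to a subarc starting slightly later.

For the converse, we may assume by continuity that $0<|x_0|<A$. Take a minimiser from $q_0$ to $q$, with amplitude $A'\geqslant|x_0|$. Its phase increases by at most $\pi_\alpha$. If it increases by less, then $x$ goes monotonically from $x_0$ to $-x_0$, and the displacement in $y$ has norm
\[
\int_{-|x_0|}^{|x_0|}\frac{|x|^{2\alpha}\,\dd x}{\sqrt{(A')^{2\alpha}-|x|^{2\alpha}}}\leqslant\frac{|x_0|^{\alpha+1}\pi_\alpha}{\alpha+1}.
\]
This is too small. So the phase increases by exactly $\pi_\alpha$. Then $A'=A$ and the two lengths agree.
\end{proof}

\section{Distortion coefficients of the \texorpdfstring{$\alpha$}{alpha}-Grushin spaces}

\subsection{Computation of the distortion coefficients}\label{sec:comp}

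Fix $q_0\notin\Sigma$. For a covector $\lambda=(u_0,v)\neq0$, let $\gamma_\lambda=(x_\lambda,y_\lambda)$ be the corresponding geodesic from $q_0$, and put $E_t(\lambda):=\gamma_\lambda(t)$. Let $\mathcal U$ be the set of covectors with $x_0\wedge u_0\neq0$ if $n\geqslant2$, and with $v\neq0$ if $n=1$.

The point $E_t(\lambda)$ depends smoothly on $(t,q_0,\lambda)$ as long as $\lambda\in\mathcal U$ and $x_\lambda(t)\neq0$. For $n\geqslant2$ this holds because the geodesic avoids $\Sigma$. For $n=1$ it follows from \eqref{eq:sin}, in which $A,\omega,\phi$ are locally smooth functions of the data, and from the identity
\begin{equation}\label{eq:virial}
(1+\alpha)|v|^2I(t)=\kappa^2t-x(t)u(t)+x_0u_0.
\end{equation}
Set $J(t,\lambda):=\det\dd_\lambda E_t$. We call $(t,\lambda)$ \emph{regular} if $t>0$, $\lambda\in\mathcal U$, $x_\lambda(t)\neq0$ and $\gamma_\lambda$ minimises beyond time $t$.

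We have $y-y_0=vI$, and $x$ and $I$ depend on $v$ only through $|v|^2$. For $v\neq0$, polar coordinates in $v$ and in $y-y_0$ give
\begin{equation}\label{eq:red}
J=J_1\,I^{m-1},
\end{equation}
where $J_1$ is the Jacobian in $\G_\alpha^{n,1}$ at $(u_0,|v|)$. By \eqref{eq:var}, regular pairs of the two spaces correspond. For $n\geqslant2$ and $v=0$, the differential of $E_t$ is diagonal and
\begin{equation}\label{eq:line}
J=t^nI(t)^m.
\end{equation}

For $n=1$, Borza's formula \cite{Bor22} remains valid for all $\alpha>0$. We derive it from the symmetries.

\begin{lemma}\label{lem:J1}
Let $n=1$, $\lambda\in\mathcal U$ and $x(t)\neq0$. Put $\ell(t):=x_0+tu_0$ and $D:=u_0x-\ell u$. Then
\begin{equation}\label{eq:J1}
J=\frac{t\,D\,I^{m-1}}{\alpha|v|^2},\qquad\dot D=\alpha|v|^2\,\ell\,|x|^{2\alpha-2}x.
\end{equation}
At regular pairs, $D>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:red} we may take $m=1$, and also $y_0=0$. Invariance of \eqref{eq:geo} under rescaling of time, dilations and translation of time gives, respectively,
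\begin{align*}
u_0\partial_{u_0}\gamma+v\partial_v\gamma&=t\dot\gamma,\\
x_0\partial_{x_0}\gamma+u_0\partial_{u_0}\gamma+(1-\alpha)v\partial_v\gamma&=(x,(1+\alpha)y),\\
u_0\partial_{x_0}\gamma+\dot u(0)\partial_{u_0}\gamma+(0,\dot y(0))&=\dot\gamma.
\end{align*}
Eliminating $\partial_{x_0}\gamma$ from the last two equations, we get
\[
\bigl(u_0^2+\alpha v^2V(x_0)\bigr)\partial_{u_0}\gamma+(1-\alpha)u_0v\,\partial_v\gamma=\bigl(u_0x,\ (1+\alpha)u_0y+x_0\dot y(0)\bigr)-x_0\dot\gamma.
\]
Taking the determinant with the first equation yields
\[
-\alpha v\kappa^2J=t\bigl[(1+\alpha)u_0uy+x_0u\dot y(0)-u_0x\dot y\bigr].
\]
By \eqref{eq:virial} and $v\dot y=\kappa^2-u^2$, the bracket equals $-\kappa^2D/v$. This gives $J$, and $\dot D=-\ell\dot u$ gives the second formula.

For the sign, use the phase $\theta=\omega s+\phi$ as the variable. After reflecting $x$ if necessary, it runs over an interval $[-a,b]$. By Lemma~\ref{lem:cut}, regular pairs correspond exactly to
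\begin{equation}\label{eq:phase}
0<b<\pi_\alpha,\qquad0<a+b<\pi_\alpha,\qquad a\neq0.
\end{equation}
Up to positive constant factors,
\begin{equation}\label{eq:Dphase}
\ell(\theta)=\cs(a)(\theta+a)-\sn(a),\qquad D=\cs(a)\sn-\ell\cs,\qquad D'=\alpha\ell|\sn|^{2\alpha-2}\sn.
\end{equation}
Here $\ell$ is the tangent to $\sn$ at $-a$, and $D(-a)=0$. If $a<0$, then $\ell\geqslant\sn>0$ on $[-a,b]$, so $D(b)>0$.

If $a>0$, then $\ell(0)<0$ by strict convexity of $\sn$ on $[-\pi_\alpha,0]$, and $D'$ has the sign of $\ell$ on $(0,\pi_\alpha-a)$. If $\ell$ has a zero $\theta_0$ in this interval, then $\cs(a)>0$, and the minimum of $D$ there is $\cs(a)\sn(\theta_0)>0$. Otherwise $D$ decreases strictly to $D(\pi_\alpha-a)=\pi_\alpha\cs(a)^2\geqslant0$.
\end{proof}

So $J\neq0$ at regular pairs when $n=1$. For $n\geqslant2$ the same holds by Jacobi's theorem that a Riemannian geodesic does not minimise past a conjugate point.

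Let $(t,\lambda)$ be regular. By non-branching, $\gamma_\lambda$ is the only minimiser to $\gamma_\lambda(t)$. By the Arzel\`a--Ascoli theorem, minimisers to nearby points are uniformly close to it. They are Riemannian geodesics near $q_0$, so their initial covectors are close to $\lambda$. The inverse function theorem now shows that
\[
S(t,q):=\frac{\dd(q_0,q)^2}{2t}
\]
is smooth near $(t,\gamma_\lambda(t))$, and that the local inverse of $E_t$ gives the covectors of the minimisers. In particular, if $(1,\lambda)$ and $(t,\lambda)$ are regular and $t\leqslant1$, then
\begin{equation}\label{eq:beta}
\beta_t(q_0,\gamma_\lambda(1))=\left|\frac{J(t,\lambda)}{J(1,\lambda)}\right|.
\end{equation}

The following criterion is well known for smooth structures (see \cite{BR19}). We include the proof because of the low regularity.

\begin{proposition}\label{prop:crit}
The space $\G_\alpha^{n,m}$ satisfies $\MCP(0,N)$ if and only if $t\,\partial_t\log|J(t,\lambda)|\leqslant N$ for all $q_0\notin\Sigma$ and all regular pairs $(t,\lambda)$.
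\end{proposition}

\begin{proof}
For necessity, rescale time so that the pair is $(1,\lambda)$. Then \eqref{eq:mcp} and \eqref{eq:beta} give $|J(t,\lambda)|\geqslant t^N|J(1,\lambda)|$ for $t<1$ near $1$, and we differentiate at $t=1$.

For sufficiency, first let $q_0\notin\Sigma$. Remove from $B$ the null set $\{x\in\R x_0\}$ if $n\geqslant2$, or $\Sigma\cup\{y=y_0\}$ if $n=1$. The initial covectors of the minimisers on $[0,1]$ from $q_0$ to $B$ then form a Borel set $\Omega\subseteq\mathcal U$. For $\lambda\in\Omega$, the function $t^{-N}|J(t,\lambda)|$ is non-increasing on $(0,1]$. When $n=1$, we use here that \eqref{eq:J1} extends $J$ continuously across the zeros of $x$.

Fix $t\in(0,1)$. The map $E_t$ is injective on $\Omega$ by non-branching. The set $\{\lambda:x_\lambda(t)=0\}$ is null, because $x_{c\lambda}(t)=x_\lambda(ct)$ shows that it meets each ray in a discrete set. The area formula gives
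\[
\mathfrak m(Z_t(q_0,B))\geqslant\int_\Omega|J(t,\lambda)|\,\dd\lambda\geqslant t^N\int_\Omega|J(1,\lambda)|\,\dd\lambda\geqslant t^N\mathfrak m(B).
\]

If $q_0\in\Sigma$, take $q_j\to q_0$ with $q_j\notin\Sigma$. For compact $B$, every neighbourhood of the compact set $Z_t(q_0,B)$ contains $Z_t(q_j,B)$ for large $j$. So \eqref{eq:mcp} passes to the limit, and inner regularity gives it for all Borel sets.
\end{proof}

\subsection{Curvature-dimension estimates when \texorpdfstring{$n\geqslant2$}{n>=2}}\label{sec:high}

\begin{proposition}\label{prop:comp}
Let $n\geqslant2$ and $\alpha>0$. At every regular pair,
\[
t\,\partial_t\log|J|\leqslant n+m\rho.
\]
\end{proposition}

By \eqref{eq:red} and \eqref{eq:line}, it is enough to treat $m=1$ and $v\neq0$. We work along $\gamma_\lambda$ on an interval $(0,t_*]$ of regular times. There $(S_x,S_y)=(u,v)$. Evaluating everything at $(t,\gamma_\lambda(t))$, define
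\[
P:=S_{xx}-\frac{\mathrm{Id}}t,\qquad z:=S_{xy}\in\R^n,\qquad\mu:=VS_{yy},\qquad\chi:=\tr P,\qquad g:=\chi+\mu.
\]
The velocity field of the minimisers is $(S_x,VS_y)$, so Liouville's formula reads
\begin{equation}\label{eq:liou}
\partial_t\log|J|=\tr S_{xx}+VS_{yy}=\frac nt+g.
\end{equation}
We have to show that $g\leqslant V/I$. The first step is the dichotomy announced in the introduction.

\begin{lemma}\label{lem:dich}
We have $\mu\leqslant V/I$. If $\chi>0$, then $P$ is negative definite on a hyperplane of $\R^n$.
\end{lemma}

\begin{proof}
Each competitor in \eqref{eq:var} gives an upper bound for $S$. Keeping $\xi=x(\cdot)$ and varying the endpoint $y$ produces a quadratic function that touches $S$ from above. Hence $S_{yy}\leqslant1/I$.

Next keep $y$ fixed, and take $\xi(s)=x(s)+\varepsilon se/t$ for a unit vector $e$. Since $y-y_0=vI$, comparing second derivatives at $\varepsilon=0$ gives
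\[
P(e,e)\leqslant\frac{v^2}{t^2}\left[\frac1I\left(\int_0^ts\,\nabla V\cdot e\,\dd s\right)^2-\frac12\int_0^ts^2\,\nabla^2V(e,e)\,\dd s\right].
\]
Let $\langle\cdot\rangle$ be the mean for the probability measure $V\dd s/I$ on $[0,t]$. Put $W(s):=s\,x(s)/|x(s)|^2$ and $\overline W:=\langle W\rangle$. Then
\[
s\nabla V=2\alpha VW,\qquad s^2\nabla^2V(e,e)=2\alpha V\bigl(|W|^2+(2\alpha-2)(W\cdot e)^2\bigr).
\]
With $C:=\alpha v^2I/t^2>0$, the bound becomes
\begin{equation}\label{eq:test}
P(e,e)\leqslant C\left[4\alpha(\overline W\cdot e)^2-\langle|W|^2\rangle+2(1-\alpha)\langle(W\cdot e)^2\rangle\right].
\end{equation}
Summing over an orthonormal basis,
\[
\chi\leqslant C\left[4\alpha|\overline W|^2-(n-2+2\alpha)\langle|W|^2\rangle\right].
\]
As $n\geqslant2$, the assumption $\chi>0$ forces $|\overline W|^2>\frac12\langle|W|^2\rangle$. For a unit vector $e\perp\overline W$, it follows that
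\[
\langle(W\cdot e)^2\rangle\leqslant\langle|W-\overline W|^2\rangle=\langle|W|^2\rangle-|\overline W|^2<\tfrac12\langle|W|^2\rangle.
\]
Now \eqref{eq:test} gives $P(e,e)<0$.
\end{proof}

\begin{lemma}\label{lem:ric}
Put $k:=\nabla V\cdot u/(2V)$. Whenever $\chi>0$, we have $\dot g\leqslant2kg-g^2$.
\end{lemma}

\begin{proof}
The eikonal equation for the distance reads
\begin{equation}\label{eq:hj}
\tfrac12\bigl(|S_x|^2+VS_y^2\bigr)=\frac St=-S_t.
\end{equation}
Differentiate the equality of the outer terms twice in $x$, and twice in $y$. Along the geodesic, with the Hilbert--Schmidt norm on matrices, we obtain
\begin{align*}
\dot\chi&=-|P|^2-\frac{2\chi}t-V|z|^2-2v\,\nabla V\cdot z-\frac{v^2}2\Delta V,\\
\dot\mu&=2k\mu-\mu^2-V|z|^2.
\end{align*}
Introduce
\[
\zeta:=\sqrt V\left(z+\frac{v\nabla V}{2V}\right),\qquad w:=\mu-k-\frac1t,\qquad U:=\begin{pmatrix}P&\zeta\\\zeta^{\mathsf T}&w\end{pmatrix}.
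\]
Adding the two equations and completing the square,
\[
\dot g+g^2-2kg=\chi^2+2\chi w-|P|^2-2|\zeta|^2-\frac{v^2}2\left(\Delta V-\frac{|\nabla V|^2}V\right).
\]
The last parenthesis equals $2\alpha(n-2)|x|^{2\alpha-2}\geqslant0$. Hence
\begin{equation}\label{eq:ric}
\dot g+g^2-2kg\leqslant\chi^2+2\chi w-|P|^2-2|\zeta|^2=(\tr U)^2-|U|^2.
\end{equation}

If a symmetric matrix has at most one positive eigenvalue, its trace is at most its norm. Assume $\chi>0$. By Lemma~\ref{lem:dich} this applies to $P$, so $\chi^2\leqslant|P|^2$. If $w\leqslant0$, the right-hand side of \eqref{eq:ric} is therefore non-positive.

Suppose that $w>0$, so that $\tr U>0$. Differentiating the first equality in \eqref{eq:hj} once in $x$, and once in $y$, gives
\[
Pu+v\sqrt V\,\zeta=0,\qquad\zeta\cdot u+v\sqrt V\,w=0.
\]
Thus $(u,v\sqrt V)$ lies in the kernel of $U$, and its last entry is non-zero. With the hyperplane of Lemma~\ref{lem:dich}, it spans an $n$-dimensional subspace on which $U\leqslant0$. So $U$ has at most one positive eigenvalue, and $(\tr U)^2\leqslant|U|^2$.
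\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Suppose that $g>V/I$ at $t_*$. Let $(t_1,t_*]$ be the largest interval on which this holds. On it, $g>0$ and $\chi=g-\mu>0$ by Lemma~\ref{lem:dich}. Since $\dot V=2kV$, Lemma~\ref{lem:ric} gives
\[
\frac{\dd}{\dd t}\left(\frac Vg-I\right)=\frac V{g^2}\bigl(2kg-\dot g-g^2\bigr)\geqslant0.
\]
The function $V/g-I$ tends to $0$ as $t\downarrow t_1$. This follows from continuity if $t_1>0$, and from $-I<V/g-I<0$ if $t_1=0$. So it is non-negative at $t_*$, a contradiction. We conclude by \eqref{eq:liou}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist} and of Theorem~\ref{thm:main}(i)]
Under the assumptions of Theorem~\ref{thm:dist}, the pair $(t,\lambda)$ is regular for $0<t\leqslant1$. By Propositions~\ref{prop:comp} and~\ref{prop:rho}, both $|J|/(t^nI^m)$ and $I/t^M$ are non-increasing. Theorem~\ref{thm:dist} follows from \eqref{eq:beta} and \eqref{eq:line}.

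The same propositions give $t\,\partial_t\log|J|\leqslant n+mM$ at all regular pairs. To see that this is sharp, take $v=0$ and
\[
x(s)=\bigl((1+\sigma_\alpha)s-\sigma_\alpha,\ \varepsilon,\ 0,\dots,0\bigr),\qquad\varepsilon>0.
\]
By \eqref{eq:line}, the logarithmic derivative at $t=1$ is $n+m\rho(1)$, and $\rho(1)\to M$ as $\varepsilon\to0$. Proposition~\ref{prop:crit} and Section~\ref{sec:mcp} complete the proof.
\end{proof}

\subsection{Curvature-dimension estimates when \texorpdfstring{$n=1$}{n=1}}\label{sec:one}

We use the phases $(a,b)$ of \eqref{eq:phase} and write $T:=a+b$. By Lemma~\ref{lem:J1},
\begin{equation}\label{eq:log1}
t\,\partial_t\log J=1+R+(m-1)\rho,\qquad R:=\frac{TD'(b)}{D(b)},\qquad\rho=\frac{T\,\sn(b)^{2\alpha}}{\int_{-a}^b|\sn|^{2\alpha}\dd\theta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rest}(i)]
Take $a=-\pi_\alpha/2$. Then $\ell\equiv1$ and $D=-\cs$ in \eqref{eq:Dphase}, so $R=\alpha T\sn(b)^p/|\cs(b)|$. Since $p<0$, this tends to $+\infty$ as $b\uparrow\pi_\alpha$. Apply Proposition~\ref{prop:crit} and Section~\ref{sec:mcp}.
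\end{proof}

From now on $\alpha\geqslant1/2$, that is, $p\geqslant0$. If $a<0$, then $(\ell\,\sn^p)^{1/(1+p)}$ is a weighted geometric mean of positive concave functions on $[-a,b]$, hence concave. So $D'(\theta)\geqslant D'(b)\bigl((\theta+a)/T\bigr)^{1+p}$, which gives $R\leqslant\nu<M$. If $a>0$ and $\ell(b)\leqslant0$, then $R\leqslant0$.

In the remaining case, $0<a<\pi_\alpha/2$ and $\ell(\theta)=\cs(a)(\theta-\tau)$ with $\tau=\tau(a)$. Adding the edge $T=\pi_\alpha$ by continuity, we are left with
\begin{equation}\label{eq:R}
\begin{gathered}
R(a,b)=\frac{\alpha\,(a+b)\,(b-\tau(a))\,\sin_\alpha(b)^{2\alpha-1}}{\sin_\alpha(b)-(b-\tau(a))\cos_\alpha(b)}\\
\text{on}\quad\mathcal D:=\bigl\{0<a<\pi_\alpha/2,\ \ \tau(a)<b\leqslant\pi_\alpha-a\bigr\}.
\end{gathered}
\end{equation}
The denominator is $D(b)/\cs(a)>0$. We define $R_\alpha:=\sup_{\mathcal D}R$. Near $0$ we have $\tau(a)\sim\alpha a^\nu/\nu$ and $\sn(b)-b\,\cs(b)\sim\alpha b^\nu/\nu$. Therefore
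\begin{equation}\label{eq:corner}
R\to M\quad\text{and}\quad\rho\to M\qquad\text{as }b\to0\text{ with }a=\sigma_\alpha b.
\end{equation}
In particular $R_\alpha\geqslant M$, and $R_\alpha$ is the supremum of $R$ over all regular pairs.

The first part of the next lemma is a short proof of the conjecture of \cite{Bor22}, first proved in \cite{AB26}.

\begin{lemma}\label{lem:direct}
If $\alpha\geqslant1$, then $R_\alpha=M$. If $1/2\leqslant\alpha\leqslant1$, then on $\mathcal D$,
\begin{equation}\label{eq:theta}
R\leqslant\frac{\nu(1+r)}{1+\vartheta r^\nu}\leqslant\frac M\vartheta,\qquad\text{where }r:=\frac ab,\quad\vartheta:=\frac{\sn(b)}b\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
By concavity, $\sn(b)-b\,\cs(b)=\alpha\int_0^b\theta\,\sn^p\,\dd\theta\geqslant\alpha b^2\sn(b)^p/\nu$. Using also $1/(b-\tau)\geqslant1/b+\tau/b^2$, we find
\begin{equation}\label{eq:TR}
\frac TR=\frac{\sn(b)/(b-\tau)-\cs(b)}{\alpha\,\sn(b)^p}\geqslant\frac b\nu+\frac{\tau\,\sn(b)^{1-p}}{\alpha b^2}.
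\end{equation}
For $0<\theta<\pi_\alpha/2$ we have $\sn(\theta)/\cs(\theta)\geqslant\theta$ by \eqref{eq:tau}. Concavity and monotonicity also give
\begin{equation}\label{eq:conc}
\sn(\theta)\geqslant\sn(b)\min(\theta/b,1).
\end{equation}

If $p\geqslant1$, then $\tau'=\alpha\,\sn^{p-1}(\sn/\cs)^2\geqslant\alpha b^2\sn(b)^{p-1}\min(\theta/b,1)^{2\alpha}$. By \eqref{eq:TR} and \eqref{eq:avg},
\[
\frac TR\geqslant\int_{-a}^b\min(|\theta|/b,1)^{2\alpha}\,\dd\theta\geqslant\frac TM.
\]
If $0\leqslant p\leqslant1$, then $\tau'\geqslant\alpha(\sn/\cs)^{2\alpha}\geqslant\alpha\theta^{2\alpha}$, so $\tau\geqslant\alpha a^\nu/\nu$. Now \eqref{eq:TR} gives $T/R\geqslant\frac b\nu(1+\vartheta^{1-p}r^\nu)$, which implies \eqref{eq:theta}.
\end{proof}

For $\alpha<1$ we examine a point where $R$ is maximal. This is in the spirit of the first-contact argument of \cite{AB26}; here we vary both endpoints of the geodesic.

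\begin{proposition}\label{prop:below}
If $0.535\leqslant\alpha<1$, then $R_\alpha=M$.
\end{proposition}

\begin{proof}
We have $0.07\leqslant p<1$, and $M>2.49$ by \eqref{eq:Mnum}. Suppose that $R_\alpha>M$.

The closure of $\mathcal D$ is compact and stays away from $a=\pi_\alpha/2$, where $\tau$ blows up. The denominator in \eqref{eq:R} is positive on this closure except at the origin. We have $R=0$ on the edge $b=\tau$. By \eqref{eq:theta}, $R\leqslant\nu$ on the edge $a=0$, and $\limsup R\leqslant M$ at the origin. So $R$ attains its maximum at a point of $\mathcal D$. At that point, put
\[
L:=\frac T{b-\tau},\qquad\sigma:=L-1>0,\qquad Y:=\frac{T\cs(b)}{\sn(b)},\qquad\varepsilon:=L-Y>0.
\]
Then $R\varepsilon=\alpha T^2\sn(b)^{2\alpha-2}$ and $T\cs(a)/\sn(a)=L/\sigma$. Differentiating \eqref{eq:R} gives
\begin{align}
T\,\partial_b\log R&=1+L+pY-R,\label{eq:db}\\
T\,\partial_a\log R&=1-\frac{\alpha T^2\sn(a)^{2\alpha-2}\sigma^2}{\varepsilon}=1-R\sigma^2\left(\frac{\sn(a)}{\sn(b)}\right)^{2\alpha-2}.\label{eq:da}
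\end{align}

\emph{Case 1: $T=\pi_\alpha$.} Here $\sn(a)=\sn(b)$ and $Y=-L/\sigma$. At a maximum on this edge, the two partial derivatives are equal and non-negative. Their equality reads $p=\sigma(1-R+R\sigma)$, and their sign gives $\sigma\leqslant R^{-1/2}$. Both factors in the expression for $p$ are positive, so
\[
p\leqslant1-\frac{R-1}{\sqrt R}<1-\frac{1.49}{\sqrt{2.49}}<0.06.
\]
This is a contradiction.

\emph{Case 2: $T<\pi_\alpha$.} Both derivatives vanish. From \eqref{eq:db},
\begin{equation}\label{eq:crit}
R=1+2\alpha L-p\varepsilon=\nu+2\alpha\sigma-p\varepsilon.
\end{equation}
Multiply $\cs^2+\sn^{2\alpha}=1$ by $\alpha T^2/\sn^2$, and evaluate at $a$ and at $b$. With \eqref{eq:da} and \eqref{eq:crit}, this gives
\[
\frac{\alpha T^2}{\sn(a)^2}=\frac{\alpha L^2+\varepsilon}{\sigma^2},\qquad\frac{\alpha T^2}{\sn(b)^2}=\alpha Y^2+R\varepsilon=\alpha L^2+\varepsilon+(1-\alpha)\varepsilon^2.
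\]
Substituting the quotient into \eqref{eq:da}, we arrive at
\begin{equation}\label{eq:alg}
R\sigma^{2\alpha}=\left(1+\frac{(1-\alpha)\varepsilon^2}{\alpha L^2+\varepsilon}\right)^{1-\alpha}.
\end{equation}
Since $R>M$, equations \eqref{eq:crit} and \eqref{eq:Mid} give $\sigma>\sigma_\alpha+p\varepsilon/(2\alpha)$. By \eqref{eq:Mid}, Bernoulli's inequality and \eqref{eq:Mnum},
\[
R\sigma^{2\alpha}>(\sigma/\sigma_\alpha)^{2\alpha}>1+p\varepsilon/\sigma_\alpha\geqslant1+2p\varepsilon,\qquad\text{and}\qquad\alpha L^2\geqslant1.
\]
Square \eqref{eq:alg} and apply Bernoulli's inequality with exponent $2(1-\alpha)=1-p\in(0,1)$:
\[
(1+2p\varepsilon)^2<1+\frac{(1-p)^2\varepsilon^2}{2(1+\varepsilon)},\qquad\text{that is,}\qquad8p(1+p\varepsilon)(1+\varepsilon)<(1-p)^2\varepsilon.
\]
Since $(1+p\varepsilon)(1+\varepsilon)\geqslant(1+\sqrt p)^2\varepsilon$, we get $8p<(1-\sqrt p)^2$. Hence $p<(1+\sqrt8)^{-2}<0.069$, again a contradiction.
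\end{proof}

For smaller $\alpha$ the function $R$ can exceed $M$, but $\rho$ then falls below $M$ by at least as much.

\begin{proposition}\label{prop:sum}
If $1/2\leqslant\alpha\leqslant0.535$, then $R\leqslant3\nu/2$ and $R+\rho\leqslant2M$ on $\mathcal D$.
\end{proposition}

\begin{proof}
We have $2\leqslant\nu\leqslant2.07$. For $\sigma\in(0,1]$ this gives $0\leqslant\sigma^2-\sigma^\nu\leqslant0.07\,\sigma^2\log(1/\sigma)<1/50$. Since $1-4\sigma+5\sigma^2\geqslant1/5$, it follows that $4(1+\sigma)\leqslant5(1+\sigma^\nu)$. With \eqref{eq:Mnum},
\begin{equation}\label{eq:Mtwo}
\tfrac65\nu\leqslant M\leqslant\tfrac54\nu.
\end{equation}

Let $r$ and $\vartheta$ be as in \eqref{eq:theta}. By concavity and $\pi_\alpha\leqslant4$, we have $\sn(b)\geqslant\frac12\min(b,\pi_\alpha-b)$, so $\vartheta\geqslant\frac12\min(1,r)$. The quantity $\frac32(1+\vartheta r^\nu)-(1+r)$ is then at least $\frac12-r+\frac34r^2>0$ if $r\geqslant1$. If $r\leqslant1$, it is at least
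\[
\tfrac12-r+\tfrac34\left(r^3-\tfrac1{50}\right)\geqslant\tfrac1{18}-\tfrac3{200}>0.
\]
So \eqref{eq:theta} gives $R\leqslant3\nu/2$.

Put $\eta:=1/\vartheta-1\geqslant0$. By \eqref{eq:M},
\[
1+\vartheta^2r^\nu\geqslant1+(\vartheta r)^\nu\geqslant\frac\nu M(1+\vartheta r).
\]
Dividing by $\vartheta$, and using \eqref{eq:theta} and \eqref{eq:Mtwo}, we obtain
\begin{equation}\label{eq:loss}
\frac{\nu(1+r)}R\geqslant\frac{\nu(1+r)}M-\left(1-\frac\nu M\right)\eta\geqslant\frac{\nu(1+r)}M-\frac\eta5.
\end{equation}

We now estimate $\rho$. The function $(\theta-\sn(\theta))/\theta^2$ is non-decreasing on $(0,\pi_\alpha)$. Indeed, its derivative has the sign of
\[
2\sn(\theta)-\theta(1+\cs(\theta))=\alpha\int_0^\theta(2\xi-\theta)\,\sn(\xi)^p\,\dd\xi,
\]
and $\sn(\xi)\geqslant\sn(\theta-\xi)$ for $\theta/2\leqslant\xi\leqslant\theta$. Consequently $\sn(\xi b)/\sn(b)\geqslant\xi(1+\eta(1-\xi))$ for $\xi\in[0,1]$. By Bernoulli's inequality,
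\[
\nu\int_0^1\left(\frac{\sn(\xi b)}{\sn(b)}\right)^{2\alpha}\dd\xi\geqslant1+\frac{\alpha\eta}{\alpha+1}\geqslant1+\frac\eta3.
\]
Using \eqref{eq:conc} for the integral over $[-a,0]$ in \eqref{eq:log1}, and then \eqref{eq:avg}, we get
\begin{equation}\label{eq:gain}
\frac{\nu(1+r)}\rho\geqslant\frac{\nu(1+r)}M+\frac\eta3.
\end{equation}

If $R\leqslant M$, we are done because $\rho\leqslant M$. Otherwise $\delta:=1-M/R$ lies in $(0,1/5]$, by \eqref{eq:Mtwo} and $R\leqslant3\nu/2$. Inequalities \eqref{eq:loss} and \eqref{eq:gain} give $M/\rho\geqslant1+5\delta/3$. Therefore
\[
\frac{R+\rho}M\leqslant\frac1{1-\delta}+\frac1{1+5\delta/3}\leqslant2,
\]
where the last inequality is equivalent to $\delta\leqslant1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
If $\alpha\geqslant0.535$, then $R\leqslant M$ at all regular pairs, by Lemma~\ref{lem:direct} and Proposition~\ref{prop:below}. If $1/2\leqslant\alpha<0.535$, then $R+\rho\leqslant2M$ at all regular pairs, by Proposition~\ref{prop:sum} and because $R<M$ outside $\mathcal D$. As $\rho\leqslant M$, in both cases (ii) and (iii) we have
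\[
1+R+(m-1)\rho\leqslant1+mM.
\]
This bound is sharp by \eqref{eq:corner}. We conclude with \eqref{eq:log1}, Proposition~\ref{prop:crit} and Section~\ref{sec:mcp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rest}(ii) and (iii)]
Lemma~\ref{lem:direct} and Propositions~\ref{prop:below} and~\ref{prop:sum} show that $R_\alpha$ is finite. So (ii) follows from \eqref{eq:log1}, Proposition~\ref{prop:crit} and Section~\ref{sec:mcp}.

Let $\alpha=1/2$. Then $\pi_\alpha=4$, $\sn(\theta)=\theta-\theta^2/4$ on $[0,4]$, and $\tau=a^2/(4-2a)$. Formula \eqref{eq:R} becomes
\[
R=\frac{2T(b-\tau)}{(b-\tau)^2+4\tau-\tau^2}.
\]
Since $(a+\tau)^2-\tau^2=4\tau$, the inequality $R\leqslant5/2$ is equivalent to $T^2-6(a+\tau)T+40\tau\geqslant0$. After multiplication by $2-a$, this reads
\[
(20+3T)a^2-(T^2+12T)a+2T^2\geqslant0.
\]
The discriminant in $a$ is $T^2(T^2-16)\leqslant0$, so the inequality holds. Equality occurs at $(a,b)=(1,3)$. Thus $R_{1/2}=5/2>1+\sqrt2=M_{1/2}$.

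Finally, $(1,\pi_\alpha-1)\in\mathcal D$ for $\alpha$ near $1/2$. Both $R(1,\pi_\alpha-1)$ and $M_\alpha$ are continuous in $\alpha$, so the strict inequality persists.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:main}, the exponent is approached along almost straight geodesics that cross or nearly cross $\Sigma$. For $\G^{1,1}_{1/2}$ it is approached at the cut time of a curved geodesic, since the maximum of $R$ lies on the edge $T=\pi_\alpha$.
\end{remark}

\begin{remark}
For an ideal sub-Riemannian manifold of dimension $d$ with a smooth measure, \cite[Theorem 9]{BR19} states that $\MCP(0,N)$ is equivalent to the Brunn--Minkowski inequality
\[
\mathfrak m(Z_t(A,B))^{1/d}\geqslant(1-t)^{N/d}\,\mathfrak m(A)^{1/d}+t^{N/d}\,\mathfrak m(B)^{1/d}
\]
for all non-empty Borel sets $A,B$ and all $t\in[0,1]$. If $\alpha$ is an integer, the smooth bracket-generating fields $\partial_{x_i}$ and $x_{i_1}\cdots x_{i_\alpha}\partial_{y_j}$ generate $\G_\alpha^{n,m}$. This structure is ideal, because abnormal curves lie in $\Sigma$, where horizontal curves are constant. For integer $\alpha$, Theorem~\ref{thm:main} therefore gives the inequality with $d=n+m$ and the optimal exponent $N=n+mM_\alpha$.
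\end{remark}

\end{document}
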